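# Superexponential lifetime and dense resonances of metastable confinement in a Rydberg lattice gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A flux string in a Rydberg chain can survive for long times even when its energy lies inside the spectrum. Its lifetime has been estimated as $e^{\lambda}$, where $\lambda$ is the ratio of four-Fermi coupling to Rabi frequency, while existing theorems for generic couplings give only a stretched exponential. We prove that for most string tensions the lifetime is at least $\exp(c\lambda\ln\lambda)$, uniformly in system size. We also find a dense family of string-breaking resonances, at rational ratios $p/q$ of detuning to four-Fermi coupling. A sum rule for the survival amplitude shows that at these resonances a ring of $2q+2$ atoms melts in a time $\lambda^{\Theta(q)}$, for $q$ up to order $\lambda$. The exponent $\lambda\ln\lambda$ in the size-independent bound is therefore optimal. The lower bound extends to periodically modulated detuning.

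*Introduction.*— Blockaded Rydberg arrays realize a U(1) lattice gauge theory in which a Néel state represents a string of electric flux [1], and string breaking has been observed on this platform [2]. Resonant decay through bubbles of a definite size has been studied in spin chains and atom arrays [3–6], as has slow dynamics at strong string tension [7]. Recently, Li, Bhakuni, Liu and Dalmonte [8] considered a staggered detuning $\delta$ together with a next-nearest-neighbor interaction $V$, which acts as a four-Fermi coupling. They found numerically a regime of metastable confinement, interrupted by resonances at $(n+1)V=n\delta$. From prethermalization theory they estimated the lifetime as $e^{\lambda}$, with $\lambda=V/\Omega$ and $\Omega$ the Rabi frequency.

Existing theorems do not establish this estimate. The exponential bounds of Refs. [9,10] need an integer spectrum, whereas $\delta$ and $V$ are generically incommensurate. For that case De Roeck and Verreet [11] proved a lifetime of at least $\exp(c\lambda^{\beta})$ for any $\beta<1/3$. The bound of Else, Ho and Dumitrescu [12] for two-frequency drives, applied in the interaction picture, gives any $\beta<1/2$. The theory of Yin, Surace and Lucas [13] requires a local energy extremum of large radius, but here bubbles of fixed size have energies of both signs.

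In this work, we show that the typical lifetime exceeds $e^{C\lambda}$ for every constant $C$. We then construct new resonances, prove that they melt the string, and use them to show that our lower bound has the optimal form. Complete proofs are in the end matter.

*Rydberg chain and string charges.*— We take the gauge-theory model of Ref. [8] at zero fermion mass, on a ring with an even number $N\ge6$ of atoms and the constraint $n_jn_{j+1}=0$. In units $V=1$, so that $\lambda=1/\Omega$, and up to a constant,

$$H=H_0+\Omega X,\qquad H_0=\delta A-B,\qquad X=\tfrac12\sum_j(1-n_{j-1})\sigma_j^x(1-n_{j+1}).\tag{1}$$

The initial string $|Z_2\rangle$ has its even sites occupied. The two integer charges are

$$A=\sum_jd_j,\qquad B=\frac N2-\sum_jn_jn_{j+2},\tag{2}$$

where $d_j=1-n_j$ on even sites and $d_j=n_j$ on odd sites. Thus $A$ counts flipped atoms, $B$ counts lost pairs, and both vanish on the string. The metastable regime is $0<\delta<2$.

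As in Ref. [8], we monitor the quark density $O_{ZZ}=\mathcal N/N$, where $\mathcal N=\sum_j(1-n_j)(1-n_{j+1})$. On allowed configurations,

$$\tfrac23B\le\mathcal N\le2A,\qquad B\le2A.\tag{3}$$

The first inequality follows from $B=\mathcal N/2+\sum_jn_j(1-n_{j+2})$, since the last sum is at most $\mathcal N$. The other two hold because each quark and each lost pair involves an empty even site.

We define the lifetime $t_*$ as the earliest time at which $\langle O_{ZZ}\rangle$ reaches $1/10$ on some ring. A lower bound on $t_*$ therefore holds for all system sizes.

A single flip changes $H_0$ by $\pm(\delta-b)$ with $b\in\{0,\pm1,\pm2\}$. We stay away from these first-order resonances by assuming that $\delta$ is at distance at least $g>0$ from $0$, $1$ and $2$. Constants $c,C>0$ depend only on $g$ unless stated otherwise, and may change between occurrences.

*Lifetime of metastable confinement.*— Higher-order resonances are measured by

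$$\gamma_K=\min_{1\le a\le K,\ b\in\mathbb Z}|a\delta-b|,\qquad\Lambda=\lambda^2\gamma_K.\tag{4}$$

Dirichlet's theorem gives $K\gamma_K\le1$.

**Theorem 1.** *Let $K\ge8$ and $\Lambda\ge CK$. For every $N$ and every $t\ge0$,*

$$\langle O_{ZZ}(t)\rangle\le C(\lambda^{-2}+\Lambda^{-2})+Ct\,(c\Lambda)^{-K/8}.\tag{5}$$

*In particular, $t_*\ge c\,(c\Lambda)^{K/8}$.*

Two effects lie behind this bound. First, the drive has no resonant part, so a cluster of $K$ atoms has a bandwidth of order $K\Omega^2$ rather than $K\Omega$. Since typically $\gamma_K\sim1/K$, clusters stay off resonance up to $K\sim\lambda$. Second, an operator on a chain grows only at its ends, so every few added sites cost a power of $\lambda$. The second effect is known from the study of operator growth [14].

Theorem 1 has three consequences at large $\lambda$.

(a) Suppose $\delta_0$ is badly approximable, meaning that its $\gamma_K$ is at least a constant times $1/K$. Quadratic irrationals are examples. We may take $K$ to be a small multiple of $\lambda$, both at $\delta_0$ and throughout any window $|\delta-\delta_0|=O(\lambda^{-2})$. The quark density then stays $O(\lambda^{-2})$ for a superexponential time, and

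$$t_*\ge\exp(c\lambda\ln\lambda),\tag{6}$$

where $c$ depends on $\delta_0$ and on the window.

(b) The set of $\delta\in(0,2)$ with $\gamma_K<\gamma$ has measure at most $4K\gamma$. Take $K=\lfloor\epsilon\lambda\rfloor$ and $\gamma=CK/\lambda^2$. Then Eq. (6) holds, with $c$ proportional to $\epsilon$, outside a set of detunings of measure $O(\epsilon^2)$.

(c) For almost every fixed $\delta$, the Borel–Cantelli lemma gives $\gamma_K\ge c_\delta/(K\ln^{3/2}K)$. Taking $K$ to be a small multiple of $\lambda/\ln^{3/4}\lambda$ yields $\lambda^{-1}\ln t_*\to\infty$. The estimate $e^{\lambda}$ is thus asymptotically too short for almost every detuning.

*Resonant melting.*— A configuration is degenerate with the string when $\delta=B/A$. This does not by itself cause melting, because the transition amplitude can vanish. It does vanish at lowest order for any configuration made of several separate islands.

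For a reduced fraction $p/q$, consider an allowed configuration with $(A,B)=(q,p)$. We call it a *critical bubble* if every allowed configuration obtained by making a nonempty proper subset of its flips has $(p/q)A-B<0$. All shortest paths to such a bubble contribute with the same sign. Critical bubbles exist in two cases:

- (i) $p=q+1$ with $q\ge2$. These are the islands of Ref. [8].
- (ii) $2/3<p/q<1$ with $3p-2q\ge3$. These fractions are dense in $[2/3,1]$.

The bubbles of family (ii) are islands that contain a pattern of atoms on the opposite sublattice. The smallest is $10010001001$, at $\delta=5/6$.

**Theorem 2.** *Let $p/q$ belong to family (i) or (ii), at distance at least $g$ from $0,1,2$. Let $0<\Omega_1\le c/q$ and $0<\epsilon<1$. For all $\Omega\in[\Omega_1/2,\Omega_1]$ except a fraction $\epsilon$, there are a detuning with $|\delta-p/q|\le C\Omega^2$ and a time $t\le\lambda^{C_\epsilon q}$ at which, on the ring $N=2q+2$,*

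$$|\langle Z_2|e^{-iHt}|Z_2\rangle|^2<\tfrac1{100},\qquad\langle O_{ZZ}(t)\rangle>\tfrac1{10}.$$

*If $q\ge9$, the lifetime at this detuning satisfies*

$$c\,\lambda^{(q-1)/8}\le t_*\le\lambda^{C_\epsilon q}.\tag{7}$$

At fixed $q$, a power-law lower bound follows from finite-order perturbation theory [11]. Equation (7) is two-sided and holds uniformly up to $q$ of order $\lambda$.

This uniformity shows that Eq. (6) is optimal. Let $\delta_0\in(2/3,1)$ be badly approximable. The denominators of its continued-fraction convergents grow by bounded factors. For every small $\Omega_1$ there is therefore a convergent in family (ii) with $q$ of order $1/\Omega_1$ and $q\le c/\Omega_1$. It lies within $q^{-2}=O(\Omega^2)$ of $\delta_0$. For the values of $\Omega$ in Theorem 2, the shortest lifetime in a window of width $O(\Omega^2)$ around $\delta_0$ is then $\exp[\Theta(\lambda\ln\lambda)]$.

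The same melting occurs in arbitrarily long chains if one occupied atom in every $2q+2$ sites is left undriven. The chain then splits into identical independent segments. Both proofs apply unchanged, with the bubble placed away from the undriven atom.

*State overlaps.*— At resonance the string is nearly degenerate with a manifold that can contain exponentially many states. We avoid diagonalizing it by using analyticity in the detuning. Analytic continuation plays a related role in multilevel Landau–Zener theory [15].

Write $\delta=p/q+u$ and $G(u,t)=\langle Z_2|e^{-iHt}|Z_2\rangle$. On a circle $|u|=r$ in the complex plane, with $r$ of order $\Omega^2$, the dressed string is an isolated level of energy $E(u)$. Define

$$\Gamma=-\frac1{2\pi i}\oint_{|u|=r}E(u)\,du.\tag{8}$$

As long as $G$ has not vanished at any real $u\in[-r,r]$, we show that

$$\left|\int_{-r}^r\ln|G(u,t)|\,du+\pi\Gamma t\right|\le\frac r2.\tag{9}$$

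This is a golden rule with a time-independent error bound. It forces the overlap to become small somewhere in the window by time $2r/|\Gamma|$. The critical bubble supplies the required lower bound on $|\Gamma|$.

*Floquet resonances.*— Now add the modulation $-\Delta_{\rm m}\cos(\omega t)\sum_jn_j$ of Ref. [8], with $\mu=\Delta_{\rm m}/\omega$ bounded. Assume that $|\delta-b+m\omega|\ge g/(1+m^2)$ for all integers $m$ and $|b|\le2$. Theorem 1 then holds, with constants that also depend on the bound on $\mu$, if $\gamma_K$ is replaced by

$$\min|a\delta-b+m\omega|.\tag{10}$$

The minimum runs over nonzero integer triples with $|a|\le K$ and $|m|\le K\ln\lambda$.

In a bounded region of the $(\delta,\omega)$ plane, this minimum is below $\gamma$ on an area $O(\gamma K^2\ln\lambda)$. Choose $K\simeq\epsilon(\lambda^2/\ln\lambda)^{1/3}$ and $\gamma=CK/\lambda^2$. Outside an area $O(\epsilon^3)$ we obtain $\ln t_*\ge c\epsilon(\lambda\ln\lambda)^{2/3}$ at large $\lambda$. The three-frequency bound of Ref. [12] has an exponent below $1/3$.

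*Discussion.*— The lifetime of metastable confinement is governed by how well $\delta/V$ can be approximated by fractions. It is superexponential at typical detunings, and $\lambda^{\Theta(q)}$ at the resonances constructed here.

These results have limits. The constants are not optimized, so they give no quantitative prediction at $\lambda\approx8$, the value used in Ref. [8]. Theorem 1 tolerates additional short-range terms of strength $O(\Omega^2/V)$, but it does not cover the full van der Waals tail. The upper bound concerns a tuned detuning, on a finite ring or with a patterned drive. We do not prove that the uniformly driven infinite chain eventually melts at a fixed typical detuning, nor that every rational detuning is a resonance.

**References**

[1] F. M. Surace et al., Phys. Rev. X **10**, 021041 (2020).
[2] D. González-Cuadra et al., Nature **642**, 321 (2025).
[3] R. Verdel, F. Liu, S. Whitsitt, A. V. Gorshkov, and M. Heyl, Phys. Rev. B **102**, 014308 (2020).
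[4] J. Vodeb et al., arXiv:2406.14718.
[5] S. Darbha et al., arXiv:2510.11706.
[6] Y.-X. Chao et al., arXiv:2512.04637.
[7] I-C. Chen and T. Iadecola, Phys. Rev. B **103**, 214304 (2021).
[8] Y. Li, D. S. Bhakuni, Y.-C. Liu, and M. Dalmonte, arXiv:2602.22890.
[9] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).
[10] M. Gallone, arXiv:2604.13781.
[11] W. De Roeck and V. Verreet, arXiv:1911.01998.
[12] D. V. Else, W. W. Ho, and P. T. Dumitrescu, Phys. Rev. X **10**, 021032 (2020).
[13] C. Yin, F. M. Surace, and A. Lucas, arXiv:2408.05261.
[14] H. Araki, Commun. Math. Phys. **14**, 120 (1969); A. Avdoshkin and A. Dymarsky, Phys. Rev. Research **2**, 043234 (2020).
[15] A. V. Shytov, Phys. Rev. A **70**, 052708 (2004).
[16] D. V. Else, P. Fendley, J. Kemp, and C. Nayak, Phys. Rev. X **7**, 041062 (2017).
[17] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).
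[18] F. Wegner, Ann. Phys. (Leipzig) **3**, 77 (1994); S. D. Głazek and K. G. Wilson, Phys. Rev. D **48**, 5863 (1993).
[19] M. Lothaire, *Algebraic Combinatorics on Words* (Cambridge, 2002), Ch. 2.
[20] B. Ya. Levin, *Distribution of Zeros of Entire Functions* (AMS, 1964), Ch. I, Theorem 11.

## End Matter

*Local operators.*— For Theorem 1 we regard Eq. (1) as acting on all $N$ qubits. The blockade subspace is invariant.

An arc $I=(j,\ell)$ of diameter $\ell$ consists of the sites $j,\dots,j+\ell$ modulo $N$. We keep the label $\ell$ even when the arc covers the ring. Following Refs. [11,16], an operator is *strongly supported* on $I$ if it acts only on $I$ and commutes with every $n_in_{i+2}$ not contained in $I$. The commutator of two such operators is strongly supported on the union of their arcs.

Conjugation by $e^{i(\theta A+\phi B)}$ preserves strong support. Fourier expansion in $(\theta,\phi)$ therefore splits an operator into strongly supported components that change $(A,B)$ by $(a,b)$, with $|a|\le\ell+1$. Each component has norm at most that of the operator, and has frequency $a\delta-b$ under $H_0$.

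A *potential* $F$ is a family of operators $F_{j,\ell}$ strongly supported on the arcs $(j,\ell)$. We also write $F$ for their sum, and set

$$\|F\|_z=\sum_\ell z^\ell\max_j\|F_{j,\ell}\|.\tag{11}$$

*First rotation.*— Each term of $X$ is strongly supported on an arc of diameter 4, and its frequencies have modulus at least $g$. Divide each component of $\Omega X$ by its frequency. This gives $S_1$ with $[H_0,S_1]=\Omega X$, whose terms have norm at most $C|\Omega|$. It is anti-Hermitian for real parameters, and

$$e^{S_1}He^{-S_1}=H_0+Y,\qquad Y=\Omega\sum_{k\ge1}\frac{k}{(k+1)!}\,\mathrm{ad}_{S_1}^kX.\tag{12}$$

After $k$ commutators, a term lies on an arc of diameter $4k+4$. This arc meets at most $4k+9\le9(k+1)$ terms of $S_1$. One term of $X$ thus generates at most $9^kk!$ nested commutators of order $k$, and each arc receives contributions from at most $4k+5$ terms of $X$. Hence $Y$ is a potential whose terms of diameter $4k+4\ge8$ have norm at most $|\Omega|(C|\Omega|)^k$. For $z\ge1$ and $Cz^4|\Omega|\le1/2$,

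$$\|Y\|_z\le Cz^8|\Omega|^2,\qquad\|Y\|\le CN|\Omega|^2,\qquad\|S_1\|\le CN|\Omega|.\tag{13}$$

These bounds also hold for complex $\Omega$, and for complex $\delta$ within $g/2$ of an admissible value. They hold after conjugation by $2^A$ as well, since this multiplies the components of $X$ and $S_1$ by $2^{\pm1}$.

An additional perturbation with terms of norm $O(\Omega^2)$ on five consecutive sites is strongly supported on arcs of diameter 8. The same count shows that it changes only the constants in Eq. (13).

*Flow equation.*— Set $\gamma=\gamma_K$ and $z^8=c\Lambda$, with $c$ small. The hypothesis of Theorem 1 ensures $z\ge2$ and $z^8\ge K$. Equation (13) gives $\eta:=\|Y\|_z\le Cc\gamma$.

Call a term *short* if $8\le\ell<K$ and *long* if $\ell\ge K$. Superscripts $<$ and $>$ denote the corresponding parts of a potential.

For each pair of intersecting arcs, fix intersecting lifts to $\mathbb Z$, and assign the commutator to their union. For short potentials $F$ and $F'$,

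$$\|[F,F']\|_z\le10\,\|F\|_z\|F'\|_z.\tag{14}$$

To see this, fix the output arc and the two diameters $\ell\ge\ell'$. An overlap of $k<\ell'$ bonds allows two placements, and gives output diameter $\ell+\ell'-k$. Nested arcs allow at most $K$ placements, and give output diameter $\ell$. The constant is therefore at most $2\big(2\sum_{k\ge0}z^{-k}+Kz^{-8}\big)\le10$.

Write a short Hermitian potential as $Z=D+F$, where $D$ collects the components with $(a,b)=(0,0)$. All frequencies in $F$ have modulus at least $\gamma$. We invert $\mathrm{ad}_{H_0}$ with a filter function, as in quasi-adiabatic continuation [17].

Let $\hat h(\nu)=1/\nu$ for $|\nu|\ge\gamma$ and $\hat h(\nu)=\nu/\gamma^2$ otherwise. Both $\hat h$ and its derivative are square integrable. Thus $\hat h(\nu)=\int h(\tau)e^{i\nu\tau}d\tau$ with $h$ integrable, and by scaling $\int|h|=C_0/\gamma$ for an absolute constant $C_0$. The short anti-Hermitian potential

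$$S=\int h(\tau)\,e^{iH_0\tau}Fe^{-iH_0\tau}d\tau$$

satisfies $[H_0,S]=F$ and $\|S\|_z\le C_0\|F\|_z/\gamma$.

We now solve a truncated flow equation of Wegner type [18]:

$$\frac{dZ}{ds}=-F+[S,Z]^<,\qquad Z(0)=Y^<.\tag{15}$$

This is a finite-dimensional differential equation. Denote the discarded part by $R=[S,Z]^>$, and put $d=\|D\|_z$ and $f=\|F\|_z$.

While $d+f\le\gamma/(60C_0)$, Eq. (14) gives $\|[S,Z]\|_z\le f/6$. The projection onto $D$ has norm at most 1, and the projection onto $F$ has norm at most 2. The right derivatives therefore obey $d'\le f/6$ and $f'\le-2f/3$, so $d+f$ does not increase.

Initially $d+f\le3\eta$, which is below $\gamma/(60C_0)$ when $c$ is small. The solution thus exists for all $s$, with $f\le2\eta e^{-2s/3}$, and $D(s)$ converges. Moreover,

$$\sigma:=\int_0^\infty\|S\|_z\,ds\le\frac1{60},\qquad\int_0^\infty\|R\|_z\,ds\le\frac\eta2.\tag{16}$$

Let $dU/ds=SU$ with $U(0)=1$. Equation (15) says that $\frac{d}{ds}[U^\dagger(H_0+Z)U]=-U^\dagger RU$. Integrating,

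$$H_0+Y=U_\infty^\dagger(H_0+D_\infty)U_\infty+Y^>+\int_0^\infty U^\dagger RU\,ds.\tag{17}$$

The first term commutes with $U_\infty^\dagger AU_\infty$.

*Quasi-conserved charge.*— Let $O$ act on an arc of diameter $\ell\ge K$, and let $W=U_\infty U(s)^\dagger$. Expand $WOW^\dagger$ in its Dyson series. At the $n$th commutator, at most $\ell+nK$ arcs of each diameter contribute. Since $\|S\|_1\le z^{-8}\|S\|_z\le\|S\|_z/K$, the terms of order $k$ have total norm at most

$$\frac{\|O\|}{k!}\prod_{n=1}^k\frac{2\sigma(\ell+nK)}K=\binom{\ell/K+k}{k}(2\sigma)^k\|O\|.$$

Each acts on at most $\ell+1+kK\le2^{k+1}\ell$ sites. A commutator with $A$ multiplies its norm by at most this number. Summing over $k$,

$$\|[O,W^\dagger AW]\|\le2\ell(1-4\sigma)^{-\ell/K-1}\|O\|\le4\ell\,2^{\ell/K}\|O\|.\tag{18}$$

The function $4\ell\,2^{\ell/K}z^{-\ell}$ decreases for $\ell\ge K$, and equals $8Kz^{-K}$ at $\ell=K$.

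Define the projectors $\tilde d_j=e^{-S_1}U_\infty^\dagger d_jU_\infty e^{S_1}$ and their sum $\tilde A$. Equations (16)–(18), with $\eta\le C\gamma$ and $K\gamma\le1$, give

$$\|[H,\tilde A]\|\le8NKz^{-K}\cdot\tfrac32\eta\le CNz^{-K}.\tag{19}$$

At most $\ell+1$ arcs of diameter $\ell$ contain a given site, so $\|\tilde d_j-d_j\|\le\zeta:=C(\Omega+z^{-8})$. Both operators are projectors. Hence $\langle d_j\rangle\le2\langle\tilde d_j\rangle+2\zeta^2$ in every state, and $\langle\tilde d_j\rangle\le\zeta^2$ in $|Z_2\rangle$. It follows that

$$\langle A(t)\rangle\le4N\zeta^2+2t\,\|[H,\tilde A]\|.$$

With Eqs. (3) and (19), this proves Theorem 1. ∎

*Critical bubbles.*— Put $\delta_*=p/q$. An island of $n$ emptied even sites that contains $k$ added odd atoms, no two at distance 2, has energy $(n+k)\delta_*-(n+1)$. The energies of separate islands add.

In family (i), take $q$ consecutive emptied even sites. Any smaller island has energy $n/q-1<0$, so this configuration is critical.

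In family (ii), set $w_+=3p-2q$, $w_-=q-p$ and $w=w_++w_-$. Then $w_+$ and $w$ are coprime, and $q=3w-2w_+$. We build one island from two kinds of block:

- Block $\mathsf u$ is one emptied even site. It contributes $(1,1)$ to $(A,B)$, and energy $-w_-/q$.
- Block $\mathsf v$ is two emptied even sites with an added atom between them. It contributes $(3,2)$, and energy $w_+/q$.

The island has a further contribution $(0,1)$, with energy $-1$.

The blocks are ordered by a rotation rule, as for Sturmian words [19]. Start from $s_0=0$. If $s_k+w_+\le q$, append $\mathsf v$ and set $s_{k+1}=s_k+w_+$. Otherwise append $\mathsf u$ and set $s_{k+1}=s_k-w_-$. Stop after $w-2$ blocks.

Once $\mathsf u$ has been used, $s_k$ stays in $(q-w,q]$, and $q-w=2w_->0$. Thus $0<s_k\le q$ for all $k\ge1$. Also $s_k\equiv kw_+\pmod w$, so $s_k\equiv q$ exactly when $k\equiv-2\pmod w$. In particular $s_k<q$ for $k<w-2$.

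At the last step $s_{w-2}=q$. If $\mathsf u$ has been used, this follows from the congruence. If not, it follows from $s_{w-2}=(w-2)w_+=q+(w_+-3)w\ge q$.

The full island therefore has zero energy, so its $(A,B)$ is a multiple of $(q,p)$. Its number of blocks is $2B-A-2$, and this equals $w-2=2p-q-2$. Hence $(A,B)=(q,p)$.

Now take any island formed from a subset of the flips. Its energy increases if we insert a missing odd atom or discard half of a $\mathsf v$ block at an end. The energy is therefore at most $(s_l-s_k)/q-1$, where $k+1,\dots,l$ are the blocks that it covers completely. This bound is negative unless $k=0$ and $l=w-2$. In that case any missing odd atom makes the energy negative. The configuration is thus critical.

In both families at most $q$ even sites are emptied, so the bubble fits on the ring $N=2q+2\le3q$.

*Dressed string level.*— From here on we work in the blockade subspace of this ring. Let $r=\kappa\Omega_1^2$. We choose $\kappa$ large, and then the constant in $q\Omega_1\le c$ small. In particular $4q^2r\le1$.

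Take complex $|\Omega|\le6\Omega_1$ and $\delta=\delta_*+u$ with $|u|=r$. Consider any configuration other than the string. If $\delta_*A=B$, then $A\ge q$ and $|H_0|\ge qr$. Otherwise $|H_0|\ge1/q-Nr\ge qr$.

By Eq. (13), $\|Y\|\le Cqr/\kappa$ and $\|S_1\|\le Cc$. A Neumann series for the resolvent of $H_0+Y$ on the circle of radius $qr/2$ shows that $H$ has exactly one eigenvalue $E$ inside that circle. This eigenvalue is simple and analytic in $(u,\Omega)$. With $\Pi_0=|Z_2\rangle\langle Z_2|$, its spectral projector obeys

$$\|\Pi-\Pi_0\|\le\tfrac1{20},\qquad\|2^A\Pi\,2^{-A}-\Pi_0\|\le\tfrac1{20}.\tag{20}$$

Consequently $\Gamma$ in Eq. (8) is analytic in $\Omega$, and $|\Gamma|\le qr^2/2\le1$.

Now let $\Omega$ be real and $\mathrm{Im}\,u\le0$, so that $\mathrm{Im}\,H=(\mathrm{Im}\,u)A$. Write the eigenvector as $\psi=\Pi|Z_2\rangle=|Z_2\rangle+\xi$. Equation (20) gives $\|2^A\xi\|\le1/20$, so the normalized expectation satisfies $\langle A\rangle_\psi<1/100$.

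Every $\chi\in\ker\Pi$ has $\|\Pi_0\chi\|\le\|\chi\|/20$, so $\langle A\rangle_\chi>99/100$. The evolution $e^{-i(H-E)t}$ preserves $\ker\Pi$. Since $\mathrm{Im}\,E=(\mathrm{Im}\,u)\langle A\rangle_\psi$, under this evolution

$$\frac d{dt}\|\chi\|^2=2\,\mathrm{Im}\,u\,\big(\langle A\rangle_\chi-\langle A\rangle_\psi\big)\|\chi\|^2\le0.$$

We apply this to $\chi=\xi$ in $|Z_2\rangle=\psi-\xi$. On the lower semicircle, for all $t\ge0$,

$$|e^{iEt}G(u,t)-1|\le\tfrac1{10}.\tag{21}$$

*Sum rule.*— Suppose that $G$ has no zero for real $|u|\le r$ up to time $t$. By Eq. (21), it then has no zero on the boundary of the lower half-disc up to that time. The function $G$ is entire in $u$ and equals 1 at time zero. The argument principle and continuity in time show that it has no zero inside the half-disc.

Thus $\ln G$ is analytic there. Its integral over $[-r,r]$ equals its integral along the lower arc from $-r$ to $r$. On that arc,

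$$\ln G=-iEt+\ln(e^{iEt}G)+2\pi ik,$$

where $k$ is a fixed integer and the middle term has modulus below $1/8$. The last term has a purely imaginary integral.

Since $E(\bar u)=\overline{E(u)}$, the imaginary part of $\int E\,du$ along the lower arc is $-\pi\Gamma$. Taking real parts gives Eq. (9), with an error of at most $\pi r/8$.

If $1/10\le|G|\le1$ throughout, Eq. (9) implies $\pi|\Gamma|t\le2r\ln10+r/2<2\pi r$. Therefore $|G|<1/10$ for some real $|u|\le r$ and some $t\le2r/|\Gamma|$.

*Size of the residue.*— At small $\Omega$, the eigenvalue solves the Brillouin–Wigner equation

$$E=\sum_{k\ge2}\Omega^k\langle Z_2|X\left[\frac{1-\Pi_0}{E-H_0}X\right]^{k-1}|Z_2\rangle.\tag{22}$$

The $k$th term is a sum over closed walks of $k$ flips. Walks with $k<2q$ stay in the region $A<q$, where no intermediate value of $H_0$ vanishes for $|u|\le r$. By induction, the Taylor coefficients of $E$ of order below $2q$ are analytic in this disc. They do not contribute to $\Gamma$.

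At order $2q$, a pole arises only from walks that go out to a configuration $x$ with $(A,B)=(q,p)$ and come back, each by a shortest path. At such a configuration $H_0=qu$. Hence

$$\Gamma=\Gamma_{2q}\Omega^{2q}+O(\Omega^{2q+1}),\qquad\Gamma_{2q}=\frac1q\sum_xT_x^2,\qquad T_x=2^{-q}\sum_{\rm paths}\prod_{k=1}^{q-1}\frac{-1}{H_0(y_k)}.\tag{23}$$

Here $y_k$ are the intermediate configurations of a shortest path, and $H_0$ is evaluated at $\delta_*$. All $T_x$ are real.

For the critical bubble, criticality and Eq. (3) give $0<-H_0(y_k)\le2q$. At least one path exists: empty the even sites first, then add the odd atoms. Therefore

$$\Gamma_{2q}\ge q^{-1}(4q)^{-2q}.$$

To reach finite $\Omega$ we use Cartan's estimate [20]. Let $\varphi$ be analytic on the closed disc of radius $2e\Omega_1$, with $\varphi(0)=1$ and $|\varphi|\le M$, and let $0<\theta<1$. On $|\Omega|\le\Omega_1$, outside discs whose radii sum to at most $4\theta\Omega_1$, one has

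$$\ln|\varphi|\ge-\left(2+\ln\frac{3e}{2\theta}\right)\ln M.$$

Apply this to $\varphi=\Gamma/(\Gamma_{2q}\Omega^{2q})$ with $\theta=\epsilon/16$. Since $8q\Omega_1\le1$, the maximum principle allows $M=\Omega_1^{-5q}$. Also $\Gamma_{2q}\Omega^{2q}\ge\Omega_1^{5q}$ on $[\Omega_1/2,\Omega_1]$. Outside a fraction $\epsilon$ of this interval, $|\Gamma|\ge\Omega_1^{C_\epsilon q}$. The sum rule then gives $|G|<1/10$ at a time $t\le\lambda^{C_\epsilon q}$.

*Quark production.*— At these real parameters, write $H'=e^{S_1}He^{-S_1}=H_*+V'$, with $H_*=\delta_*A-B$ and $V'=uA+Y$. For small $c$ we have $\|V'\|\le1/(100q)$ and $\|S_1\|\le1/100$.

The state $\phi=e^{-iH't}|Z_2\rangle$ satisfies $\|H'\phi\|=\|V'|Z_2\rangle\|\le\|V'\|$. Hence $\|H_*\phi\|\le2\|V'\|$. Nonzero eigenvalues of $H_*$ have modulus at least $1/q$, so the component of $\phi$ outside $\ker H_*$ has norm at most $1/50$. The true state differs from $\phi$ by at most $2\|S_1\|\le1/50$.

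Every configuration in $\ker H_*$ other than the string has $B\ge p$. When $|G|<1/10$, the event $B\ge p$ therefore has probability above $0.98$. Equation (3), with $p>2q/3$ and $N\le3q$, gives

$$\langle O_{ZZ}\rangle>0.98\cdot\tfrac4{27}>\tfrac1{10}.$$

For the lower bound in Eq. (7), take $K=q-1$. Then $\gamma_K\ge1/q-qr\ge1/(2q)$, so $\Lambda\ge\lambda^2/(2q)\ge\lambda/(2c)$. For small $c$, Theorem 1 with $g/2$ in place of $g$ gives the stated bound. This proves Theorem 2. ∎

*Periodic modulation.*— A diagonal rotating frame removes the modulation and leaves $A$ and $O_{ZZ}$ unchanged. It multiplies $\sigma_j^\pm$ by $e^{\mp i\mu\sin\omega t}$, whose harmonics have modulus $|J_m(\mu)|\le(|\mu|/2)^{|m|}/|m|!$. The proof of Theorem 1 then needs four changes.

1. Replace $H_0$ by $H_0-i\partial_t$, and give each term a harmonic index $m$. Frequencies become $a\delta-b+m\omega$, and $D$ collects the components with $(a,b,m)=(0,0,0)$.
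2. Include a sum over $m$ with weight $e^{|m|}$ in Eq. (11). This weight is submultiplicative, so Eq. (14) is unchanged. Equation (13) holds because $\sum_me^{|m|}(1+m^2)|J_m(\mu)|$ is finite.
3. Call a term short if $\ell<K$ and $|m|\le K\ln\lambda$. All nonzero frequencies of short terms are then bounded below by Eq. (10), which is at most $1/K$.
4. For a discarded term with $\ell<K$, use Eq. (18) at $\ell=K$. Its harmonic weight supplies a factor $e^{-|m|}\le\lambda^{-K}\le z^{-K}$.

Equation (19) then holds for $[H-i\partial_t,\tilde A(t)]$, and Eq. (5) follows as before. ∎
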